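# Lifetime of Heavy Quarkonium at Arbitrary Velocity in a Quark-Gluon Plasma

Claude

*Autonomous unpublished manuscript*

**Abstract**

We calculate the lifetime $\tau$ of an S-wave quarkonium crossing a weakly coupled quark-gluon plasma at any speed $v$. The result is complete at leading order and contains both gluon absorption and parton scattering. It allows any ratio of meson size to thermal wavelength, and any ratio of binding energy to screening mass. In the hard-thermal-loop regime we prove that $0<\tau(1)\le\tau(v)\le\tau(0)$, so the rest-frame width grows like the Lorentz factor. This reverses the published conclusion that the width falls as $v\to1$, which we trace to an omitted term in the gluon propagator. We also find the order-$g^4$ real potential at all velocities, obtain the $\alpha_s^2T^3$ mass shift in closed form, and show that screening remains bounded as $v\to1$. These results determine the dissociation temperature as a function of $v$, including the constant under its logarithm.

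## I. Introduction

A heavy meson can signal the formation of a quark-gluon plasma [1] only if the plasma has time to destroy it. Since the mesons are produced in motion, their lifetime is needed as a function of speed $v$ as well as temperature $T$. Benzahra and Bayman [2] computed it numerically from the real screened potential of Chu and Matsui [3] and the absorption of real gluons. It was later found that parton scattering gives the potential an imaginary part, which dominates at high temperature [4]. For a meson at rest, both processes are now well understood [5, 6].

For a moving meson the existing results conflict. Escobedo, Giannuzzi, Mannarelli and Soto [7, 8] treated two hierarchies of scales. They found that the scattering width rises as $\gamma=(1-v^2)^{-1/2}$ at moderate speeds but falls as $v\to1$, with screening taking over above a critical velocity. Their propagator has been used in later potential models [9]. Song et al. [10] found numerically a width that keeps rising. Dominguez and Wu [11] estimated parametrically that scattering always dominates, with a dissociation temperature proportional to $\gamma^{-1/3}$. Hong and Lee [12] obtained yet another velocity dependence at leading logarithm.

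We settle the question at leading order. The main results are the lifetime formula (26), the inequalities (19), and the mass shift (12).

We set $\hbar=c=1$ and write $\int_p=\int d^3p/(2\pi)^3$ and $\bar\alpha=C_F\alpha_s$, with $\alpha_s=g^2/4\pi$. The meson is Coulombic, with Bohr radius $a=2/(m_Q\bar\alpha)$ and ground-state binding energy $E=\bar\alpha/2a$. Its rest-frame width is $\Gamma$, and its lifetime in the plasma frame is $\tau=\gamma/\Gamma$.

In the meson frame, partons moving along $\hat p$ have Bose or Fermi distributions $n_s$ ($s=g,q$) at the Doppler-shifted temperature [7]

$$T_{\hat p}=\frac{T}{\gamma(1+v\hat p_z)},\qquad \langle T_{\hat p}^2\rangle=T^2,\qquad \langle T_{\hat p}^3\rangle=\gamma T^3. \tag{1}$$

The brackets denote angular averages. For $N$ colors and $N_f$ light flavors the screening mass $m$ is given by

$$m^2=\frac{g^2T^2}{6}(2N+N_f)=2g^2\sum_s\nu_s\int_p\frac{n_s}{p},\qquad \nu_g=2N,\quad \nu_q=2N_f. \tag{2}$$

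We work at fixed coupling $g\ll1$, with $T\ll m_Q$. We allow large $\gamma$, provided that $\alpha_s\ln^2\gamma\ll1$, so that radiative logarithms need not be resummed.

## II. Complex Screened Potential

Chu and Matsui [3] obtained the real potential from the linear response of the plasma. We need the same propagator together with its imaginary part. Let a gluon have frequency $\omega$ and momentum $\mathbf q$ in the plasma frame, and put $k^2=q^2-\omega^2$ and $\zeta=\omega/q$. The retarded hard-thermal-loop self-energies are

$$\Pi_L=m^2(1-\zeta^2)(1-\zeta Q_0)=m^2\left[\frac13+\int_0^1\! d\mu\,\frac{\mu^2(1-\mu^2)}{\mu^2-\zeta^2}\right],\qquad \Pi_T=\frac{m^2-\Pi_L}{2}. \tag{3}$$

Here $Q_0=\frac12\ln\frac{\zeta+1}{\zeta-1}$, and $\zeta$ stands for $\zeta+i0$. For $|\zeta|<1$ we write $\Pi_L=m^2(C+iD)$, where

$$C=(1-\zeta^2)(1-\zeta\,\mathrm{artanh}\,\zeta),\qquad D=\tfrac{\pi}{2}\zeta(1-\zeta^2).$$

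Between conserved currents the propagator is

$$G^{\mu\nu}=\frac{P_T^{\mu\nu}}{k^2+\Pi_T}+\frac{P_L^{\mu\nu}}{k^2+\Pi_L},$$

with projectors of trace 2 and 1. Let $U$ be the meson four-velocity, $v_\perp$ the component of $\mathbf v$ normal to $\mathbf q$, and $\epsilon=\gamma(\omega-\mathbf v\cdot\mathbf q)$ the gluon energy in the meson frame. Then

$$UP_TU=-\gamma^2v_\perp^2,\qquad UP_LU=1+\gamma^2v_\perp^2+\epsilon^2/k^2. \tag{4}$$

For static quarks $\epsilon=0$, and $k$ is the momentum transfer in the meson frame. With $x=\hat k_z$ we have $\omega=\gamma vkx=k\zeta/\sqrt{1-\zeta^2}$, and

$$G\equiv UGU=\frac{w_T}{k^2+\Pi_T}+\frac{w_L}{k^2+\Pi_L},\qquad w_L=\gamma^2(1-\zeta^2),\quad w_T=1-w_L. \tag{5}$$

The potential is given by the time-ordered propagator [4]. Its imaginary part follows from the fluctuation-dissipation theorem in the plasma frame. Up to a vacuum constant,

$$V(\mathbf r)=g^2C_F\int_k(1-\cos\mathbf k\cdot\mathbf r)\left[\mathrm{Re}\,G+i\coth\frac{\omega}{2T}\,\mathrm{Im}\,G\right]. \tag{6}$$

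In place of Equation (5), Refs. [7, 8] use $1/(k^2+\Pi_{00})$, with $\Pi_{00}=w_T\Pi_T+w_L\Pi_L$ (see Equations (33)–(38) of [8]). Inverting Equation (5) shows what this omits:

$$\frac1G=k^2+\Pi_{00}-\frac{w_Tw_L(\Pi_L-\Pi_T)^2}{k^2+\Pi_T+\Pi_L-\Pi_{00}}. \tag{7}$$

The last term is the mixing of $A_0$ with $\mathbf A$, which is present whenever the plasma flows. At $x=0$, for example,

$$G=\frac{\gamma^2}{k^2+m^2}-\frac{\gamma^2v^2}{k^2}.$$

This is as it must be. A line of charge moving along itself is a static source in the plasma frame, so its electric field is screened with mass $m$. Dropping the mixing gives $1/(k^2+\gamma^2m^2)$ instead, and the spurious mass $\gamma m$ suppresses the width once $\gamma ma>1$.

Equation (6) does not describe hard momentum transfers. For these no resummation is needed, and we use second-order perturbation theory with the Coulomb-gauge Hamiltonian [13] in the meson frame. A parton sees the potential

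$$g^2t^a\left(T_Q^ae^{i\mathbf k\cdot\mathbf r/2}+T_{\bar Q}^ae^{-i\mathbf k\cdot\mathbf r/2}\right)/k^2.$$

Squaring this for a singlet pair gives the thermal energy shift

$$\mathrm{Re}\,\delta V=2g^4C_F\sum_s\nu_s\int_p n_s(\mathbf p)J_s,\qquad J_s=\int_k\frac{1-\cos\mathbf k\cdot\mathbf r}{k^4}R_s. \tag{8}$$

If $\theta$ is the angle between $\mathbf p$ and $\mathbf p'=\mathbf p+\mathbf k$, then, with principal values understood,

$$R_q=\frac{1+\cos\theta}{2(p-p')}+\frac{1-\cos\theta}{2(p+p')},$$

$$R_g=\frac{1+\cos^2\theta}{8pp'}\left[\frac{(p+p')^2}{p-p'}-\frac{(p-p')^2}{p+p'}\right]+\frac{3\sin^2\theta}{4p}.$$

The denominators $p-p'$ come from scattering, and $p+p'$ from pair creation and annihilation. Terms quadratic in $n_s$ cancel between each process and its inverse. The last term of $R_g$ is the thermal average of the Coulomb kernel $(\nabla\!\cdot\! \mathbf D)^{-1}(-\nabla^2)(\nabla\!\cdot\! \mathbf D)^{-1}$ at second order in $\mathbf A$.

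Only the part even in $\mathbf k$ contributes. With $\mu=\hat p\cdot\hat k$ and $b=2p|\mu|$, this part is

$$R_q=\frac{2p(1-\mu^2)}{b^2-k^2},\qquad R_g=R_q+\frac{k^2(\mu^2-\frac12)}{p(b^2-k^2)}. \tag{9}$$

Setting $y=|\hat k\cdot\mathbf r|$, we need the radial integrals

$$\int_0^\infty\!dk\,\frac{1-\cos ky}{k^2(b^2-k^2)}=\frac{\pi(by-\sin by)}{2b^3},\qquad \int_0^\infty\!dk\,\frac{1-\cos ky}{b^2-k^2}=-\frac{\pi\sin by}{2b}.$$

The order of integration matters at $k=\mu=0$. We therefore exclude a ball $k<k_0$, integrate, and let $k_0\to0$. Removing the ball adds to $(2\pi)^3J_s$ the amount

$$-\int d\Omega_k\,\frac{p\,y^2(1-\mu^2)}{2b}\ln\left|\frac{b+k_0}{b-k_0}\right|\;\longrightarrow\;-\frac{\pi^2}{4}\int d\Omega_k\,y^2\,\delta(\mu)=-\frac{\pi^3}{4}|\hat p\times\mathbf r|^2.$$

Here we used $\int_0^\infty dz\,z^{-1}\ln\left|\frac{z+1}{z-1}\right|=\pi^2/2$. The result is

$$\begin{aligned}J_q&=-\frac{|\hat p\times\mathbf r|^2}{32}+\frac{p}{8\pi^2}\int d\Omega_k\,(1-\mu^2)\frac{by-\sin by}{b^3},\\ J_g&=J_q+\frac{1}{32\pi^2p}\int d\Omega_k\,(1-2\mu^2)\frac{\sin by}{b}.\end{aligned} \tag{10}$$

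Equations (8) and (10) give the real potential for $mr\ll1$, at any $v$ and any $rT$. The term linear in $r$ is $J_g=|\hat p\times\mathbf r|^2/(32\pi pr)$. It reproduces the $\alpha_s^2T^2r$ term in Equation (14) of [8].

The angular integrals in Equation (10) contain only odd powers of $r$. The entire quadratic term is therefore $\frac12\chi_{ij}r_ir_j$, with

$$\chi_{ij}=-\frac{g^4C_F}{8}\sum_s\nu_s\int_p n_s(\mathbf p)\,(\delta_{ij}-\hat p_i\hat p_j). \tag{11}$$

The radial integral is proportional to $T_{\hat p}^3$. Averaging over angles gives the components along and across $\mathbf v$:

$$\chi_\parallel=\frac{3\chi_0}{2}\,\frac{\gamma^2v-\mathrm{artanh}\,v}{\gamma^3v^3},\qquad \chi_\parallel+2\chi_\perp=3\gamma\chi_0. \tag{12}$$

Here $\chi_0=-2\zeta_3C_F\alpha_s^2T^3(\frac43N+N_f)$, with $\zeta_3=\sum l^{-3}$, is the known value at rest [5]. For $E\ll T\ll1/(\gamma a)$, an S state is thus shifted by $\frac12\gamma\chi_0\langle r^2\rangle$. This term was left uncalculated in [8] and was only estimated, at order $v^2$, in [12].

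## III. Bound States of the Schrödinger Equation

Can screening alone unbind a sufficiently fast meson? The expectation value of the real potential in an S state involves only its angular average $u_0(r)$. We will bound the thermal part of $u_0$ uniformly in $v$.

Consider Equation (8) first. Averaging over $\hat r$ gives

$$\bar J_s=\frac1{2\pi^2}\int_0^\infty dk\,\frac{1-j_0(kr)}{k^2}\,\bar R_s,$$

where $\bar R_s$ is the average of Equation (9) over $\mu$. The function $p\bar R_s$ depends only on $k/p$. It is bounded, except for an integrable logarithm at $k=2p$.

Use $1-j_0(kr)\le kr$ near that point, and $\int_0^\infty dk\,(1-j_0)/k^2=\pi r/4$ elsewhere. Then $|\bar J_s|\le\text{const}\cdot r/p$. By Equation (2), the correction to $u_0$ is at most a constant times $\bar\alpha m^2r$, and the constant does not depend on $v$ or $rT$.

Now take the resummed potential, normalized to vanish at infinity as in [2]. The $k$ integration gives

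$$u_0(r)=-\frac{\bar\alpha}{r}\left\langle\!\left\langle e^{-r\sqrt\Pi}\right\rangle\!\right\rangle,\qquad \langle\!\langle h\rangle\!\rangle\equiv\mathrm{Re}\int_0^1dx\,[w_Th(\Pi_T)+w_Lh(\Pi_L)]. \tag{13}$$

Since $w_L\,dx=(\gamma/v)\,d\zeta/\sqrt{1-\zeta^2}$, each of the two terms grows like $\gamma$. A contour argument of the kind used in [14] shows that the growth cancels.

By the integral form of Equation (3), $\Pi_{L,T}$ are real in the upper half $\zeta$ plane only on the imaginary axis, where they are positive. Let $h$ be analytic off the negative axis, real on the positive axis, and continuous at 0. Then

$$\frac{h(\Pi_L)-h(\Pi_T)}{\sqrt{1-\zeta^2}}$$

is analytic in the upper half plane and falls as $\zeta^{-3}$. Its integral along the real axis therefore vanishes. Its real part is even in $\zeta$ and vanishes for $|\zeta|>1$, so the real part of its integral over $0<\zeta<1$ is zero.

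This range corresponds to $0<x<\infty$. Hence

$$\langle\!\langle h\rangle\!\rangle=\mathrm{Re}\int_0^1dx\,h(\Pi_T)+\mathrm{Re}\int_1^\infty dx\,w_L\,[h(\Pi_T)-h(\Pi_L)]. \tag{14}$$

With $v=\sin\varphi$, the weights satisfy

$$\int_0^1w_L\,dx=\frac{2\varphi}{\sin2\varphi},\qquad \int_1^\infty w_L\,dx=\frac{\pi-2\varphi}{\sin2\varphi}.$$

As $v\to1$ we have $\Pi_T\to m^2/2$ and $\Pi_L\to0$ in Equation (14), and so

$$u_0(r)\to-\frac{\bar\alpha}{r}\left(2e^{-mr/\sqrt2}-1\right). \tag{15}$$

For intermediate speeds, and again in Section IV, we need two properties of the self-energies:

$$C\text{ and }C^2+D^2\text{ are positive and decreasing on }[0,\tfrac45];\qquad |\Pi_{L,T}|\le m^2\text{ on }[0,1]. \tag{16}$$

To prove them, put $\beta=1-\zeta\,\mathrm{artanh}\,\zeta$. Then $\beta\le1-\zeta^2$, $d\beta/d\zeta^2\le-1$, and $\beta(\frac45)=1-\frac45\ln3>0$. As long as $\beta\ge0$, $C$ decreases and

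$$\frac{d(C^2+D^2)}{d\zeta^2}\le(1-\zeta^2)\left[\frac{\pi^2}{4}(1-3\zeta^2)-4\beta^2\right].$$

The right side is negative for $\zeta^2\ge\frac13$. It is also negative for $\zeta^2<\frac13$, because there $\beta\ge1-\frac32\zeta^2$ and hence $\beta^2\ge1-3\zeta^2$.

Where $\beta<0$, we have $|C|\le(1-\zeta^2)\,\mathrm{artanh}\,\zeta\le\frac12$ and $D\le\pi/(3\sqrt3)$, so $C^2+D^2<1$. The bound on $\Pi_T$ follows from Equation (3).

Now use the trial function $e^{-r/a}$. Its energy is

$$-E\,\bigl(1-2\langle\!\langle h\rangle\!\rangle\bigr),\qquad h(\Pi)=1-\bigl(1+\tfrac12a\sqrt\Pi\bigr)^{-2}.$$

Since $\mathrm{Re}\sqrt\Pi\ge0$, Equation (16) gives $0\le\mathrm{Re}\,h\le ma$. We apply Equation (13) for $\varphi\le1$, noting that $w_T\le0$, and Equation (14) for $\varphi\ge1$. This yields

$$|\langle\!\langle h\rangle\!\rangle|\le\left(1+\frac{\pi-2}{\sin2}\right)ma<2.26\,ma. \tag{17}$$

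By the variational principle, the Chu–Matsui potential, with all its multipoles, binds the meson at every $v<1$ if $ma\le0.22$. This establishes a conclusion that Dominguez and Wu [11] reached from the uncertainty principle.

## IV. Dissociation Time of a Moving Meson Due To Collisions With Quarks and Gluons

A collision turns the singlet into an octet, which is unbound. We first neglect the energy $\epsilon$ that this requires, so that $\Gamma=-2\langle\mathrm{Im}\,V\rangle$. Let $F(k)=\langle e^{i\mathbf k\cdot\mathbf r}\rangle\le1$ be the form factor of the S state.

For $T\gg1/a$ we can use Equation (6) with $\coth(\omega/2T)\to2T/\omega$. This replacement fails only for $1-\zeta\lesssim k^2/T^2$, a range of negligible weight at every $v$. Changing variables by $dx/\omega=d\zeta/[\gamma vk\zeta(1-\zeta^2)]$, we obtain

$$\begin{aligned}\frac1\tau&=2\bar\alpha Tm^2\int_0^\infty dk^2\,W_v(k)\,[1-F(k)],\\ W_v&=\frac1v\int_0^vd\zeta\left[(1-\zeta^2)A_L+\tfrac12(v^2-\zeta^2)A_T\right],\end{aligned} \tag{18}$$

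where $A_{L,T}=|k^2+\Pi_{L,T}|^{-2}$. The same kernel governs soft scattering of a single heavy quark [15].

We now show that, for every $k$ and $v$,

$$W_0=\frac1{(k^2+m^2)^2}\le W_v\le\frac1{k^2(k^2+m^2)}=W_1,\qquad\text{so that}\qquad\tau(1)\le\tau(v)\le\tau(0) \tag{19}$$

for any fixed S-wave function. The lower bound on $W_v$ follows from Equation (16). Indeed $A_{L,T}\ge W_0$, and the total weight $\rho(\zeta)=1-\zeta^2+\frac12(v^2-\zeta^2)$ has mean 1 on $[0,v]$.

For the upper bound, first let $v\ge\frac45$ and set $m=1$. The sum rule of Aurenche, Gelis and Zaraket [14] states that

$$\int_0^1\!d\zeta\,(1-\zeta^2)A_L=\frac1{k^2+\frac13}-\frac1{k^2+1},\qquad \frac12\int_0^1\!d\zeta\,(1-\zeta^2)A_T=\frac1{k^2}-\frac1{k^2+\frac13}.$$

These add up to $W_1$. Let $X$ and $Y$ be the same two integrals with $A_{L,T}$ replaced by the non-negative functions $A_{L,T}-W_0$. Then

$$X=\frac{4}{9Z},\qquad Y=\frac1Z\left(\frac59+\frac1{3k^2}\right),\qquad Z=(k^2+\tfrac13)(k^2+1)^2,$$

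so $X<\frac45Y$. Using $(v^2-\zeta^2)/v\le v(1-\zeta^2)$, we find

$$W_v-W_0\le X/v+vY\le X+Y=W_1-W_0.$$

It remains to show that $W_v$ is nondecreasing for $v\le\frac45$. Differentiation gives

$$v^2\frac{dW_v}{dv}=v(1-v^2)A_L(v)-\int_0^v\!d\zeta\,(1-\zeta^2)A_L+\frac12\int_0^v\!d\zeta\,(v^2+\zeta^2)A_T.$$

On this range $A_L$ increases, by Equation (16). Also $A_T\ge A_*\equiv A_L(\frac12)$, because

$$0\le\mathrm{Re}\,\Pi_T\le\tfrac12<C(\tfrac12),\qquad |\mathrm{Im}\,\Pi_T|\le\frac{\pi}{6\sqrt3}<D(\tfrac12).$$

For $v\le\frac12$, the derivative $v^2dW_v/dv$ is thus at least $\frac23v^3[A_*-A_L(v)]\ge0$. For $\frac12\le v\le\frac45$ we split the first integral at $\zeta=\frac12$, and obtain the lower bound $(\frac{11}{24}-\frac23v^3)[A_L(v)-A_*]\ge0$. This completes the proof of Equation (19).

Moreover, for $v\ge\frac45$ both $\gamma/v$ and $vW_v$ increase. The width $\Gamma=\gamma/\tau$ is therefore strictly increasing on all of $0\le v<1$. It has no maximum, contrary to [8].

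We next remove the restriction $T\gg1/a$. For $k\gg m$ we apply the golden rule to the amplitudes of Section II. In Equation (8), this replaces $n_sR_s$ by

$$2\pi\delta(p-p')\,S_s\,n_s(\mathbf p)[1\pm n_s(\mathbf p')].$$

The upper sign is for gluons, and

$$S_q=\tfrac12(1+\cos\theta),\qquad S_g=\tfrac12(1+\cos^2\theta),\qquad \cos\theta=1-k^2/2p^2.$$

The measure $\int_k2\pi\delta(p-p')$ becomes $\int dk^2/4\pi$ times an azimuthal average. Since $F$ is isotropic, we are averaging over rigid rotations of the pair $\mathbf p,\mathbf p'$.

Expand the distributions in Boltzmann factors. Each term depends on orientation only through the $z$ component of $(l-j)\mathbf p+j\mathbf p'$, so the average is elementary. The result is Equation (18) with $W_v$ replaced by $H_v/k^4$, where

$$H_v(k)=\frac{g^2}{2\pi^2\gamma Tm^2}\sum_s\nu_s\sum_{l\ge1}(\pm1)^{l-1}\sum_{j=0}^{l-1}\int_{k/2}^\infty dp\,p^2S_s\,e^{-\gamma lp/T}\,\frac{\sinh\eta}{\eta} \tag{20}$$

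and $\eta=(\gamma v/T)\sqrt{l^2p^2-j(l-j)k^2}$.

For $k\ll T$ we have $H_v\to1$, because $\sum_s\nu_s\int_pn_s(1\pm n_s)=\gamma Tm^2/g^2$ by Equation (1). For $k\gg m$ we have $k^4W_v\to1$. The product $W_vH_v$ is therefore correct at leading order for all $k$.

Finally we restore the energy transfer. In the plasma frame it enters through the condition $\omega-\mathbf v\cdot\mathbf q=\Delta$, with $\Delta=\epsilon/\gamma$. It thus matters only for $k\lesssim\max(m,\Delta)$. When $ma\ll1$, these momenta are small compared with $1/a$, and the meson couples as a dipole to its rest-frame electric field $F^{\mu\nu}U_\nu$ [5, 6].

This field contains $\mathbf v\times\mathbf B$. The vertex in Equation (9) of [12] is the plasma-frame electric field, which accounts for the different velocity dependence found there.

The dipole rate is $\frac13\sum_f|\mathbf r_f|^2\kappa(\epsilon_f)$. Here $\mathbf r_f$ is the matrix element of $\mathbf r$ to the octet state of excitation energy $\epsilon_f$, and $\kappa$ is $g^2C_F$ times the power spectrum of one color component of the field.

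For a mode in Lorenz gauge the squared field is $k^2(A\cdot U)^2-\epsilon^2A\cdot A$. We also have $\langle A^\mu A^\nu\rangle=-2n_B(\omega)\,\mathrm{Im}\,G^{\mu\nu}$, with $n_B$ the Bose function. Equation (4) then gives

$$\kappa(\epsilon)=\frac{2\gamma\bar\alpha}{\pi v}\int q\,dq\int_{\Delta-vq}^{\Delta+vq}\!d\omega\,n_B(\omega)\,\mathrm{Im}\left[\frac{k^2v_\perp^2+2\Delta^2}{k^2+\Pi_T}-\frac{k^2(\gamma^{-2}+v_\perp^2)}{k^2+\Pi_L}\right], \tag{21}$$

where $v_\perp^2=v^2-(\omega-\Delta)^2/q^2$. At $\epsilon=0$ this reproduces the dipole limit of Equation (18). At $m=0$ it reduces to the absorption of real gluons, which is the process considered in [2]:

$$\kappa=\gamma\bar\alpha TB_v(\Delta),\qquad B_v=\frac{2\Delta^2}{v}\ln\frac{1-e^{-\Delta/[(1-v)T]}}{1-e^{-\Delta/[(1+v)T]}}. \tag{22}$$

For $\epsilon\ll T/\gamma$ this agrees with Equation (29) of [8].

What these two limits miss comes from soft momenta. Let $\kappa_c(\epsilon,m)$ be Equation (21) with $n_B\to T/\omega$ and a cutoff $q<\Lambda$. The missing part is

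$$\gamma\bar\alpha Tm^2\,\Phi_v(\Delta/m)=\lim_{\Lambda\to\infty}\left[\kappa_c(\epsilon,m)-\kappa_c(\epsilon,0)-\kappa_c(0,m)\right]. \tag{23}$$

The logarithms of $\Lambda$ cancel, and $\Phi_v(0)=0$. In general $\Phi_v$ is a double integral. We can evaluate it in closed form when $\Delta\gg m$, and also when $v\to1$.

The last term of Equation (23) follows from an elementary $k^2$ integration:

$$\frac{\kappa_c(0,m)}{\gamma\bar\alpha Tm^2}=\frac1v\int_0^vd\zeta\,\rho\,\ln\frac{(1-\zeta^2)\Lambda^2}{m^2}+c(v),$$

$$c(v)=-\frac1v\int_0^vd\zeta\left[(1-\zeta^2)\,\Xi\!\left(\frac{\Pi_L}{m^2}\right)+\frac{v^2-\zeta^2}{2}\,\Xi\!\left(\frac{\Pi_T}{m^2}\right)\right],\qquad \Xi(z)=\frac{\mathrm{Im}(z\ln z)}{\mathrm{Im}\,z}.$$

Equivalently, $\int_0^{\Lambda^2}k^2W_v\,dk^2\to\ln(\Lambda^2/m^2)+c(v)$. Equation (19) therefore implies

$$-1=c(0)\le c(v)\le c(1)=0.$$

For $\Delta\gg m$ we expand Equation (21) to first order in $\Pi$, and use the variables $\zeta$ and $t=(\omega-\Delta)/q$. After combining $t$ with $-t$, the quantity $[\kappa_c(\epsilon,m)-\kappa_c(\epsilon,0)]/(\gamma\bar\alpha T)$ becomes

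$$\frac{2}{\pi v}\int_0^vdt\int_{|\zeta-t|>\Delta/\Lambda}\frac{d\zeta}{\zeta|\zeta-t|}\,\mathrm{Im}\left[\frac{(1-t^2)\Pi_L-(v^2-t^2)\Pi_T}{1-\zeta^2}-\frac{2(\zeta-t)^2\,\Pi_T}{(1-\zeta^2)^2}\right].$$

Let $\Theta$ equal 1 for $|\zeta|<1$ and 0 otherwise. Equation (3) gives

$$\mathrm{Im}\frac{\Pi_L}{1-\zeta^2}=\frac{\pi m^2\zeta}{2}\Theta,\qquad \mathrm{Im}\frac{\Pi_T}{1-\zeta^2}=\frac{\pi m^2\zeta}{4}\left[\delta(1-|\zeta|)-\Theta\right],$$

$$\frac{\Pi_T}{\zeta(1-\zeta^2)^2}=\frac{m^2}{4}\frac{d}{d\zeta}\left[\frac1{1-\zeta^2}+Q_0^2\right].$$

Integrating over $\zeta$, by parts in the last term, we get

$$\frac{m^2}{v}\int_0^vdt\left[\rho(t)\ln\frac{(1-t^2)\Lambda^2}{\Delta^2}+\frac{1-v^2}{1-t^2}+2t\,\mathrm{artanh}\,t+\ln\frac{1-t^2}{4}\right].$$

Subtracting $\kappa_c(0,m)$ and doing the remaining integrals gives

$$\Phi_v\to\ln\frac{m^2}{4\epsilon^2}+\frac1v\ln\frac{1+v}{1-v}-1-c(v)\qquad(\Delta\gg m). \tag{24}$$

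This supplies the $\alpha_s^2T^3r^2$ term of the width in the first hierarchy of [8], where it was not calculated.

For $v\to1$ we use the light-cone method of Caron-Huot [16]. Put $q^2=q_\perp^2+(\omega-\Delta)^2$. At fixed $q_\perp$, causality makes the bracket in Equation (21) analytic in the upper half $\omega$ plane. The integral $\int d\omega\,\mathrm{Im}[\cdots]/\omega$ is then $\pi$ times the bracket at $\omega=0$:

$$\frac{\kappa_c}{\gamma\bar\alpha T}=\int dq_\perp^2\left[\frac{q_\perp^2m^2}{(q_\perp^2+\Delta^2)(q_\perp^2+\Delta^2+m^2)}+\frac{2\Delta^2}{q_\perp^2+\Delta^2}\right].$$

Ghiglieri et al. [17] found this same integral in thermal photon production. Here it gives

$$\Phi_1=\frac{\Delta^2}{m^2}\ln\frac{\Delta^2}{m^2}-\left(1+\frac{\Delta^2}{m^2}\right)\ln\left(1+\frac{\Delta^2}{m^2}\right). \tag{25}$$

Equations (24) and (25) were derived independently. In their common limit, both give $\ln(m^2/\Delta^2)-1$.

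Collecting the pieces, we arrive at the lifetime:

$$\boxed{\;\frac1\tau=2\bar\alpha Tm^2\int_0^\infty\!dk^2\,W_vH_v\,(1-F)+\frac{\bar\alpha T}{3}\sum_f|\mathbf r_f|^2\left[m^2\,\Phi_v\!\left(\frac{\epsilon_f}{\gamma m}\right)+B_v\!\left(\frac{\epsilon_f}{\gamma}\right)\right]\;} \tag{26}$$

This holds at leading order for $ma\ll1$, $\Gamma\ll E$ and $E\lesssim\gamma T$. The values of $v$, $Ta$ and $E/m$ are otherwise unrestricted.

To check that the accuracy is uniform in $\Delta$, note that the terms proportional to $m^2$ have relative errors of order $\Delta/T$. Up to logarithms, they make up a fraction $m^2/(m^2+\Delta^2)$ of the rate. The resulting error is at most of order $m/T\sim g$, the same as that of the omitted soft loops.

Equation (26) shows that gluon absorption dominates only when $E\gg\gamma m$. For $E\ll\gamma m$ only the first term survives.

For the ground state, $F=(1+u)^{-2}$ with $u=k^2a^2/4$. Splitting the integral at a momentum between $m$ and $\min(T,1/a)$, we can write the first term as

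$$\frac1\tau=\bar\alpha Tm^2a^2\mathcal L,\qquad \mathcal L=\ln\frac4{m^2a^2}-\frac12+c(v)+\int_0^\infty\frac{du}{u}\,\frac{1+u/2}{(1+u)^2}\,(H_v-1). \tag{27}$$

The integral vanishes for $Ta\gg1$. For $\gamma\gg1$ and $k\ll\gamma T$, Equation (20) is dominated by $p\sim\gamma T$, where $S_s\to1$. Expanding the square root in $\eta$ turns the $p$ integral into a Bessel function:

$$H_1=\sum_{l\ge1}\lambda_l\sum_{j=0}^{l-1}\frac{z^2}{2}K_2(z),\qquad z=\frac{k\sqrt{j(l-j)}}{T},\qquad \lambda_l=\frac{12\,[N-(-1)^lN_f]}{\pi^2l^3(2N+N_f)}. \tag{28}$$

The $j=0$ terms equal $\lambda_l$. This is the kernel of Arnold and Xiao [18] for a light-like parton, which provides a further check.

Now use $\int zK_2\,dz=-zK_1-2K_0$ and $\sum_l l\lambda_l=1$. For $Ta\ll1\ll\gamma Ta$ we find

$$\mathcal L=\lambda\left[\ln\frac4{m^2a^2}-\frac12\right]+(1-\lambda)\left[\ln\frac{4T^2}{m^2}+1-2\gamma_E\right]-2\sum_l\lambda_l\ln[(l-1)!], \tag{29}$$

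where $\gamma_E$ is Euler's constant and

$$\lambda=\sum_l\lambda_l=\frac{3\zeta_3(4N+3N_f)}{\pi^2(2N+N_f)}.$$

## V. Consequences for Experiment

Let us define the dissociation temperature by $\Gamma=\xi E$. The calculation is controlled for small fixed $\xi$, and the customary choice $\xi\sim1$ is an extrapolation. Equation (27) gives

$$T_d=\frac1a\left[\frac{3\xi}{\gamma\,g^2(2N+N_f)\,\mathcal L(T_d,v)}\right]^{1/3}. \tag{30}$$

Along this curve, up to logarithms,

$$ma\sim(g/\gamma)^{1/3},\qquad \frac{E}{\gamma m}\sim g^{5/3}\gamma^{-2/3},\qquad \gamma Ta\sim(\gamma/g)^{2/3}.$$

Equation (27) is therefore valid on the whole curve, and $H_v$ may be replaced by $H_1$. Equation (30) fixes the coefficient and the full logarithm in the estimate of [11].

By Section III, screening reduces the binding energy by at most a fraction of order $ma$. Along the curve this fraction becomes smaller at large $\gamma$. There is thus no critical velocity beyond which screening overtakes collisions.

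The probability of surviving the plasma is $\exp(-\int dt/\tau)$, with $t$ the plasma-frame time. For $T\gg1/a$, Equation (19) shows that the greater parton flux at least compensates for time dilation. In this regime the whole effect of the motion is to raise $\mathcal L$ by $1+c(v)$, a number between 0 and 1. For a given time spent in the plasma, the suppression then depends only weakly on the meson momentum and does not disappear at high momentum.

These are weak-coupling results. At the temperatures reached at RHIC and the LHC, $g$ is not small, and corrections of order $g$ to related quantities are known to be large [16]. We therefore make no numerical prediction for the $\Upsilon$. Equations (12) and (26) give the velocity dependence that models of moving quarkonium should reproduce at weak coupling.
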